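# Effective interface conditions for the forced infiltration of a viscous fluid through a curved interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carraro, Goll, Marciniak-Czochra and Mikelić derived the interface law for forced infiltration into a periodic porous medium in two dimensions, for a straight interface along a row of cells. We derive the law in every dimension, for a curved interface that cuts through the undeformed lattice of obstacles. The slip velocity is the normal flux multiplied by a Hölder continuous vector function of the normal. For a class containing all smooth convex and all real analytic interfaces, we prove a pointwise error estimate and the $L^2$ rate $\varepsilon^{1/2-\delta}$ for every $\delta>0$. The exponent $1/2$ is optimal. No Diophantine condition and no lower bound on the curvature are needed. For an arbitrary smooth interface, the pointwise estimate holds on average over the position of the lattice.

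**Keywords.** Interface conditions, curved interface, slip velocity, boundary layers, large-scale regularity, homogenization

## 1 Introduction

Our aim is to determine, with error estimates, the interface law for a viscous fluid that is forced into a periodic porous body of general shape.

For flows tangential to a porous bed, the interface condition is the law of Beavers and Joseph [4]. It was justified by Jäger and Mikelić [15] with the boundary layers of [14], and the accompanying pressure jump was justified in [19]. In forced infiltration the velocities on the two sides are comparable. Levy and Sanchez-Palencia [17] argued that the normal velocity is then continuous and the Darcy pressure is constant on the interface. The remaining tangential condition was established by Carraro, Goll, Marciniak-Czochra and Mikelić [6]. Their main theorem bounds the $L^2$ error of the free fluid velocity by $C\sqrt\varepsilon$, where $\varepsilon$ is the pore size. Eggenweiler and Rybak [8, 9] treated arbitrary flow directions and higher order terms.

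These results concern a flat interface parallel to the cells, for which the boundary layer is periodic and stabilizes exponentially. Dobberschütz [7] obtained a Beavers–Joseph law on curved interfaces by deforming the pores together with the interface, which preserves that structure. For a body cut out of a periodic material, the structure is lost. To our knowledge, the slip law has not been derived in that situation.

A related difficulty occurs for elliptic systems with oscillating Dirichlet data. Gérard-Varet and Masmoudi [12] treated uniformly convex domains using Diophantine properties of the normal; see [2, 24, 27] for improvements. In that problem the boundary layer tail for a rational normal depends on the position of the boundary. For other normals, convergence can be arbitrarily slow [1, 20].

We show that neither phenomenon occurs for infiltration when the interface leaves the obstacles whole. The proof has three parts. First, we estimate the effect of adding one obstacle. We use the compactness method of Avellaneda and Lin [3], which Shen [22] adapted to the interior of a porous medium. The passage from such estimates to nonperiodic boundary layers follows work on rough walls [11, 13]. Second, we observe that a lattice translation of the boundary layer amounts to removing one layer of obstacles. This gives a telescoping formula without small divisors. The same mechanism underlies the bounded remainder intervals of Hecke and Ostrowski, see [16]; compare also the lattice surface energies in [21]. Third, a counting argument carries the formula over to curved interfaces, on patches of diameter up to $\sqrt\varepsilon$.

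Section 2 describes the models and states the theorems. Sections 3–5 contain the three parts just described, and Sections 6–7 prove the error estimates.

## 2 Problem setting and main results

### 2.1 Definition of the geometry

Let $d\ge2$ and $Y=(0,1)^d$. The solid part $Y_s\subset Y$ is the closure of a nonempty smooth open set, and $Y_F=Y\setminus Y_s$ is connected.

Let $\Omega$ be a bounded smooth domain in $\mathbb R^d$, or in $(\mathbb R/L\mathbb Z)^{d-1}\times\mathbb R$ with $L/\varepsilon\in\mathbb N$. A smooth compact hypersurface $\Sigma\subset\Omega$ without boundary divides $\Omega$ into two connected domains: the free fluid part $\Omega_1$ and the porous part $\Omega_2$. We write $\partial\Omega_i=\Sigma\cup\Gamma_i$, with $\emptyset\ne\Gamma_i\subset\partial\Omega$. Let $\rho$ be the signed distance to $\Sigma$, positive in $\Omega_1$. On $\Sigma$ we put $n=\nabla\rho$, and $\nu$ denotes the outer normal of $\partial\Omega$. For small $\varepsilon$, the fluid occupies

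$$\Omega^\varepsilon=\Omega\setminus\varepsilon(A_\varepsilon+Y_s),\qquad A_\varepsilon=\{k\in\mathbb Z^d:\ \varepsilon k\in\Omega_2,\ \varepsilon(k+\bar Y)\subset\Omega\}.$$

We fix $t_0=2d+3$. The domain $\Omega_1^\varepsilon=\{x\in\Omega_1:\rho>t_0\varepsilon\}$ contains no obstacles.

We shall use the following hypothesis.

**(H)** There are $N$ and $r_0>0$ such that, for each $x\in\Sigma$, every straight line meets $\Omega_2\cap B_{r_0}(x)$ in at most $N$ intervals.

It holds if $\Sigma$ bounds a convex set, with flat pieces of any orientation allowed. It holds if no line has contact of infinite order with $\Sigma$, by compactness and Rolle's theorem. It also holds if $\Sigma$ is real analytic, by the uniform bound on the number of components in a bounded subanalytic family [5].

### 2.2 The microscopic model

Let $g\in C^\infty(\partial\Omega)^d$ satisfy $\int_{\partial\Omega}g\cdot\nu=0$. We consider

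$$
\begin{gathered}
-\Delta v^\varepsilon+\nabla p^\varepsilon=0,\quad \operatorname{div}v^\varepsilon=0\ \text{ in }\Omega^\varepsilon,\qquad \int_{\Omega_1^\varepsilon}p^\varepsilon=0,\\
v^\varepsilon=0\ \text{ on }\partial\Omega^\varepsilon\setminus\partial\Omega,\qquad v^\varepsilon=g\ \text{ on }\partial\Omega .
\end{gathered}\tag{2.1}
$$

On $\Gamma_2$ one may instead prescribe $v^\varepsilon\cdot\nu=g\cdot\nu$ and require the tangential part of $\partial_\nu v^\varepsilon$ to vanish, as in [6]. The proofs cover both choices. Velocities are extended by zero to the obstacles.

### 2.3 The boundary layers and effective coefficients

Let $\{w^j,\pi^j\}$ be the periodic solutions of

$$-\Delta w^j+\nabla\pi^j=e^j,\quad\operatorname{div}w^j=0\ \text{ in }Y_F,\qquad w^j=0\ \text{ on }Y_s.$$

The permeability, defined by $Ke^j=\int_Yw^j$, is symmetric and positive definite. We sum over repeated indices and write $w^n=n_jw^j$.

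For a unit vector $n$ and $s\in\mathbb R$, let $A(n,s)=\{k\in\mathbb Z^d:k\cdot n<s\}$. The boundary layer problem is to find $V\in H^1_{loc}(\mathbb R^d)^d$ and a pressure $\omega$ such that

$$
\begin{gathered}
-\Delta V+\nabla\omega=0,\quad\operatorname{div}V=0\ \text{ outside }A(n,s)+Y_s,\qquad V=0\ \text{ on }A(n,s)+Y_s,\\
\sup_{R\ge1}R^{1-d}\int_{B_R}|\nabla V-1_{\{y\cdot n<s\}}\nabla w^n|^2<\infty .
\end{gathered}\tag{2.2}
$$

**Theorem 1.** *Problem (2.2) has a unique solution $V^{n,s}$ for every $n$ and $s$. There is a vector $\mathbf c(n)$, independent of $s$, such that for every $\delta\in(0,1)$*

$$|V^{n,s}(y)-\mathbf c(n)|\le C(y\cdot n-s)^{\delta-1}\qquad\text{if }y\cdot n-s\ge t_0,\tag{2.3}$$

$$\mathbf c(n)\cdot n=n\cdot Kn,\qquad|\mathbf c(n)-\mathbf c(n')|\le C|n-n'|^{1-\delta}.\tag{2.4}$$

*The constant depends only on $\delta$, $d$ and $Y_s$.*

### 2.4 The macroscopic model

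The Darcy pressure and velocity are determined by

$$u^D=-K\nabla P^D,\quad\operatorname{div}u^D=0\ \text{ in }\Omega_2,\qquad P^D=0\ \text{ on }\Sigma,\qquad u^D\cdot\nu=g\cdot\nu\ \text{ on }\Gamma_2 .$$

They are smooth in $\bar\Omega_2$. The effective free flow solves

$$
\begin{gathered}
-\Delta u^{eff}+\nabla p^{eff}=0,\quad\operatorname{div}u^{eff}=0\ \text{ in }\Omega_1,\qquad u^{eff}=g\ \text{ on }\Gamma_1,\\
u^{eff}=-\partial_nP^D\,\mathbf c(n)=\frac{u^D\cdot n}{n\cdot Kn}\,\mathbf c(n)\ \text{ on }\Sigma .
\end{gathered}\tag{2.5}
$$

By (2.4), $u^{eff}\cdot n=u^D\cdot n$ on $\Sigma$. The boundary data are Hölder continuous and have zero total flux. Hence (2.5) has a unique velocity solution in $C(\bar\Omega_1)^d$.

### 2.5 The main result

**Theorem 2.** *Assume (H). For every $\delta\in(0,1/2)$,*

$$|v^\varepsilon(x)-u^{eff}(x)|\le C_\delta\Big(\sqrt\varepsilon+\frac{\varepsilon}{\varepsilon+\rho(x)}\Big)^{1-\delta},\qquad x\in\Omega_1,\tag{2.6}$$

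$$\|v^\varepsilon-u^{eff}\|_{L^2(\Omega_1)}\le C_\delta\,\varepsilon^{1/2-\delta}.\tag{2.7}$$

*Moreover, with or without (H),*

$$\|v^\varepsilon+w^j(\cdot/\varepsilon)\,\partial_jP^D\|_{L^2(\Omega_2)}\le C\sqrt\varepsilon,\tag{2.8}$$

$$\|p^\varepsilon-\varepsilon^{-2}1_{\Omega_2}P^D\|_{L^2(\Omega^\varepsilon)}\le C/\varepsilon.\tag{2.9}$$

**Theorem 3.** *Let $\Sigma$ be any smooth interface, not necessarily satisfying (H).*

*(i) For $\xi\in Y$, let $v^{\varepsilon,\xi}$ solve (2.1) with the lattice $\xi+\mathbb Z^d$ in place of $\mathbb Z^d$. Then $\int_Y|v^{\varepsilon,\xi}(x)-u^{eff}(x)|\,d\xi$ is bounded by the right hand side of (2.6).*

*(ii) If $u^D\cdot n\not\equiv0$ on $\Sigma$, there is $c>0$ such that $\|v^\varepsilon-u^{eff}\|_{L^2(\Omega_1)}\ge c\sqrt\varepsilon$ for all small $\varepsilon$.*

**Remark 4.** Let $d=2$, $n=e^2$ and $s=0$. In the notation of [6], the solution of (2.2) is $w^2-\beta^{2,bl}$ for $y_2<0$ and $K_{22}e^2-\beta^{2,bl}$ for $y_2>0$. Thus $\mathbf c(e^2)=(-C_1^{2,bl},K_{22})$, and (2.5) reduces to the law of [6]. In that special geometry, [6] has (2.7) without the loss $\varepsilon^{-\delta}$ and also gives corrections of the next order. We do not obtain those refinements for curved interfaces.

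**Remark 5.** Estimate (2.8) is of a known type [18, 23], and neither (2.8) nor (2.9) involves the slip. The main new statements are Theorem 1 and (2.6)–(2.7).

## 3 Local estimates near the interface

### 3.1 Notation and standard tools

In Sections 3–5 the pores have unit size and $\delta>0$ is arbitrarily small. We write

$$Q_r(l)=l+(-r,r)^d,\qquad\langle y\rangle=1+|y|,\qquad[f]_k=\|f\|_{L^2(k+Y)},\qquad k,l\in\mathbb Z^d.$$

A sum over $k\in Q$ runs over the cells $k+Y$ contained in $Q$.

For $A\subset\mathbb Z^d$, let $\mathcal V(A,Q)$ consist of the solenoidal fields in $H_0^1(Q)^d$ that vanish on $A+Y_s$. A solenoidal $u\in H^1(Q)^d$ vanishing on $A+Y_s$ is an *$A$-flow with load $F$* if

$$\int\nabla u:\nabla\varphi=\int F:\nabla\varphi\qquad\text{for all }\varphi\in\mathcal V(A,Q).$$

If no load is mentioned, $F=0$.

By mollifying $1_Y$, we fix $0\le\eta\in C_c^\infty((-1,2)^d)$ with $\sum_k\eta(\cdot-k)=1$ and $\eta=1$ near $Y_s$. We use the classical regularity theory of the Stokes system [10] and the following four facts.

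**(T1)** Tartar's restriction [26] changes a solenoidal $u\in H^1(Y)^d$ into a solenoidal field vanishing on $Y_s$. The change is linear in $u$, belongs to $H^1_0(Y)^d$, and has norm at most $C\|u\|_{H^1(Y_s)}$. It is obtained by extending $u|_{Y_s}$ to $H_0^1(Y)^d$ and correcting the divergence in $Y_F$.

**(T2)** If $\operatorname{dist}(k,A)\le b$ and $\varphi=0$ on $A+Y_s$, then $\|\varphi\|_{H^1(k+Y)}\le C_b\|\nabla\varphi\|_{L^2(Q_{b+1}(k))}$. Hence a linear functional bounded by $M\|\varphi\|_{H^1(k+Y)}$ is represented by a load supported in $Q_{b+1}(k)$, of $L^2$ norm at most $C_bM$.

**(T3)** Let $p$ be the pressure of an $A$-flow $u$, and let $p_k$ be its mean on $k+Y_F$. Put $\tilde p=\sum_kp_k\eta(\cdot-k)$, and extend $p$ by $\tilde p$ to the obstacles. Nečas' inequality gives

$$[p-\tilde p]_k+[\nabla\tilde p]_k\le C\|\nabla u\|_{L^2(Q_2(k))}.$$

**(T4)** There are periodic skew-symmetric $C^1$ matrices $\Phi^j$ with $w^j=Ke^j+\operatorname{div}\Phi^j$. One takes $\Phi^j_{il}=\partial_lh_i-\partial_ih_l$, where $h$ is periodic and $\Delta h=w^j-Ke^j$.

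Suppose that a vector field $\psi$ has compact support meeting only cells indexed by $A$. If $\varphi$ is solenoidal and vanishes on $A+Y_s$, testing the cell problems with $\psi_j\varphi$ gives

$$\int\psi_j\nabla w^j:\nabla\varphi=\int\psi\cdot\varphi-\int(\nabla w^j-\pi^jI):(\varphi\otimes\nabla\psi_j).\tag{3.1}$$

**Proposition 6.** *For such $\psi$ and an $A$-flow $u$,*

$$\Big|\int(u+K\nabla\tilde p)\cdot\psi\Big|\le C\int\mathcal M\,|\nabla\psi|,\qquad\mathcal M=|u|+|\nabla u|+|p-\tilde p|+|\nabla\tilde p|.$$

**Proof of Proposition 6.** Test the equation for $u$ with $\psi_jw^j$, and subtract (3.1) with $\varphi=u$. Up to an error of the stated size, this gives $\int\psi\cdot u=\int\tilde p\,w^j\cdot\nabla\psi_j$. By (T4) and skew-symmetry, the last integral equals $-\int K\nabla\tilde p\cdot\psi-\int\Phi^j_{il}\,\partial_l\tilde p\,\partial_i\psi_j$. ∎

### 3.2 Large-scale regularity

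We call $A$ *regular* in $Q_R(l)$ if there is $\phi\in C^2(\bar Q_R(l))$ with $|\nabla\phi|=1$ and $|\nabla^2\phi|\le1/R$ such that $A$ contains the lattice points where $\phi<0$ and none of those where $\phi>0$. Regularity passes to smaller cubes.

**Proposition 7.** *Let $A$ be regular and $u$ an $A$-flow in $Q_R(l)$. Put $\mathcal D(r)=r^{-d}\int_{Q_r(l)}|\nabla u|^2$. Then*

$$\mathcal D(r)\le C(R/r)^{2\delta}\mathcal D(R),\qquad1\le r\le R.$$

**Proof of Proposition 7.** We show that there is $C_0$ with the following property. For each small $\theta$ there is $\kappa>0$ such that

$$\mathcal D(\theta R)\le C_0\mathcal D(R)\qquad\text{if }R\ge1/\kappa\text{ and }|\nabla^2\phi|\le\kappa/R.\tag{3.2}$$

The proposition follows by choosing $\theta^{-2\delta}\ge C_0$ and iterating between the scales $1/\kappa$ and $\kappa R$.

Take a sequence of flows as in (3.2) with $\kappa_i\to0$, and rescale the cubes to $Q_1(0)$. We obtain flows $\{u_i,p_i\}$ with pore size $\varepsilon_i\to0$, normalized by $\|\nabla u_i\|_{L^2}=1$. The rescaled level functions satisfy $|\nabla\phi_i|=1$ and $\nabla^2\phi_i\to0$. By contradiction, it suffices to show along a subsequence that

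$$\limsup_i\int_{Q_\theta}|\nabla u_i|^2\le C\theta^d,\qquad C\text{ independent of }\theta.\tag{3.3}$$

Suppose first that $|\phi_i(0)|\le1/4$. Then $\phi_i$ converges in $C^1$ to an affine function $\phi_\infty$. Put

$$B=B_{3/4},\qquad B^\pm=B\cap\{\pm\phi_\infty>0\},\qquad B_i^+=B\cap\{\phi_i>d\varepsilon_i\},\qquad B_i^-=B\setminus B_i^+.$$

The sets $B_i^+$ contain no obstacles and, for large $i$, are star-shaped with respect to a fixed ball. We can therefore normalize $p_i$ so that $\|p_i\|_{L^2(B_i^+)}\le C$. Let $P_i=\varepsilon_i\tilde p_i$. By (T2) and (T3),

$$\|u_i\|_{L^2(B_i^-)}+\|P_i-\varepsilon_ip_i\|_{L^2(B)}\le C\varepsilon_i,\qquad\|\nabla P_i\|_{L^2(B)}\le C.$$

Along a subsequence, $u_i\to u$ and $P_i\to P$ weakly in $H^1(B)$ and strongly in $L^2(B)$. Also $1_{B_i^+}p_i\rightharpoonup p$ and $1_{B_i^-}u_i/\varepsilon_i\rightharpoonup U$ in $L^2(B)$.

The pair $\{u,p\}$ solves the Stokes system in $B^+$, and $u=0$ in $B^-$. We have $P=0$ in $B^+$. In $B^-$ we have $\operatorname{div}U=0$, and $U=-K\nabla P$ by Proposition 6. Both limit problems have constant coefficients and zero Dirichlet data on a plane. Therefore $|\nabla u|+|\nabla P|\le C$ in $B_{1/2}$.

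Let $0\le\chi\le1$ be smooth, supported in $Q_{2\theta}$, and equal to $1$ on $Q_\theta$. Testing with $\chi u_i$ yields

$$\int\chi|\nabla u_i|^2=\int p_iu_i\cdot\nabla\chi-\int\nabla u_i:(u_i\otimes\nabla\chi).$$

On $B_i^-$ write $p_iu_i=(\varepsilon_ip_i)(u_i/\varepsilon_i)$. Each product on the right now has one strongly convergent factor. The limit is

$$\int_{B^+}\big(pu\cdot\nabla\chi-\nabla u:(u\otimes\nabla\chi)\big)-\int_{B^-}PK\nabla P\cdot\nabla\chi=\int\chi\big(|\nabla u|^2+K\nabla P\cdot\nabla P\big),$$

where we tested the limit equations with $\chi u$ and $\chi P$. This proves (3.3).

If $\phi_i(0)<-1/4$, the same argument applies with $B=B^-=B_{1/5}$ and $P_i$ of mean zero. If $\phi_i(0)>1/4$, then (3.3) is the interior Stokes estimate. ∎

### 3.3 Changing the load and the obstacles

**Proposition 8.** *Let $A$ be regular in $Q=Q_R(l)$, with $R\in\mathbb N$. An $A$-flow $u$ with load $F$ in $Q$ satisfies*

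$$[\nabla u]_l\le CR^{\delta-d}\sum_{k\in Q}[\nabla u]_k+C\sum_{k\in Q}\langle k-l\rangle^{\delta-d}[F]_k.$$

**Proof of Proposition 8.** We may assume that $R$ is large. Let $Q'=Q_{\lfloor R/2\rfloor}(l)$. For $k\in Q'$, let $u_k\in\mathcal V(A,Q)$ be the flow with load $F1_{k+Y}$. We claim that

$$[\nabla u_k]_m\le C\langle k-m\rangle^{2\delta-d}[F]_k,\qquad m\in Q'.\tag{3.4}$$

Put $r=|k-m|_\infty/4$. For $r<2$ the claim is the energy estimate. Otherwise let $u^*\in\mathcal V(A,Q)$ be the flow with a load $F^*$ of norm one supported in $Q_r(m)$. Proposition 7 in $Q_r(k)$ gives $[\nabla u^*]_k\le Cr^{\delta-d/2}$. Since $\int F^*:\nabla u_k=\int_{k+Y}F:\nabla u^*$, we get

$$\|\nabla u_k\|_{L^2(Q_r(m))}\le Cr^{\delta-d/2}[F]_k.$$

Proposition 7 in $Q_r(m)$ now gives (3.4).

The field $h=u-\sum_{k\in Q'}u_k$ is an $A$-flow in $Q'$. Let $r_k=1+\operatorname{dist}(k+Y,\partial Q')$, and let $m$ maximize $r_k^d[\nabla h]_k$ over $Q'$. If $r_m$ is large, then $[\nabla h]_k\le C[\nabla h]_m$ for all cells meeting $Q_{r_m/4}(m)$. Proposition 7 gives

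$$[\nabla h]_m^2\le Cr_m^{2\delta-d}[\nabla h]_m\sum_{k\in Q'}[\nabla h]_k.$$

For bounded $r_m$ this is trivial. Hence $[\nabla h]_l\le CR^{2\delta-d}\sum_{k\in Q'}[\nabla h]_k$. Together with (3.4), this proves the assertion with $4\delta$ in place of $\delta$. ∎

**Proposition 9.** *Let $A$ be regular in $Q=Q_R(l)$, with $R\in\mathbb N$. Let $v$ be an $A$-flow and $v'$ an $A'$-flow in $Q$. Suppose that $\operatorname{dist}(k,A)\le b$ and $\|v'\|_{H^1(k+Y)}\le M$ for every cell $k\in A\triangle A'$ of $Q$. Then*

$$[\nabla(v-v')]_l\le CR^{\delta-d}\sum_{k\in Q}[\nabla(v-v')]_k+C_bM\sum_{k\in Q,\ k\in A\triangle A'}\langle k-l\rangle^{\delta-d}.$$

**Proof of Proposition 9.** Apply (T1) to $v'$ in the cells of $A\setminus A'$, obtaining $\tilde v$. Given $\varphi\in\mathcal V(A,Q)$, apply (T1) in the cells of $A'\setminus A$, obtaining $\tilde\varphi\in\mathcal V(A',Q)$. Then

$$\int\nabla(v-\tilde v):\nabla\varphi=\int\nabla(v'-\tilde v):\nabla\varphi-\int\nabla v':\nabla(\varphi-\tilde\varphi).$$

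The right hand side is a sum over $k\in A\triangle A'$ of functionals bounded by $CM\|\varphi\|_{H^1(k+Y)}$. Apply (T2) and Proposition 8 to $v-\tilde v$. The difference $v'-\tilde v$ is absorbed in the last sum. ∎

## 4 The boundary layer for a plane interface

### 4.1 Existence and uniqueness

For $A\subset\mathbb Z^d$, set

$$\chi_A=\sum_{k\in A}\eta(\cdot-k),\qquad W_A^j=Ke^j+\operatorname{div}(\chi_A\Phi^j),\qquad W^n_A=n_jW_A^j.$$

These fields are solenoidal, uniformly bounded in $W^{1,\infty}$, and zero on $A+Y_s$. The field $W_A^n$ equals $w^n$ deep inside the perforated region and $Kn$ away from it.

A *half-lattice* with normal $n$ and level $s$ is a set $A$ with $A(n,s)\subset A\subset\{k\in\mathbb Z^d:k\cdot n\le s\}$. It is regular in every cube.

**Proposition 10.** *For every half-lattice $A$, problem (2.2) with $A$ in place of $A(n,s)$ has a unique solution $V_A$, and*

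$$[\nabla(V_A-W_A^n)]_l\le C\langle l\cdot n-s\rangle^{\delta-1}.\tag{4.1}$$

*If $A\subset A'$ have the same normal and their levels differ by at most $b$, then*

$$[\nabla(V_{A'}-V_A)]_l\le C_b\sum_{k\in A'\setminus A}\langle k-l\rangle^{\delta-d}.\tag{4.2}$$

**Proof of Proposition 10.** Let $\zeta$ be a smooth function of $y\cdot n-s$ that equals $1$ below $-3d-1$ and $0$ above $-3d$. A compactly supported solenoidal $\varphi$ satisfies $\int_{\{y\cdot n<s\}}n\cdot\varphi=0$. Use this and (3.1), with $\psi=\zeta n$ on the support of $\varphi$. By (T2), we find that $W_A^n$ is an $A$-flow with a load $F$ supported in $\{|y\cdot n-s|\le C\}$, with $[F]_k\le C$.

Let $\beta_R\in\mathcal V(A,Q_{2R}(0))$ be the flow with load $-F$. Then $\|\nabla\beta_R\|^2_{L^2}\le CR^{d-1}$. For $|l|\le R$, Proposition 8 gives

$$[\nabla\beta_R]_l\le CR^{\delta-1/2}+C\langle l\cdot n-s\rangle^{\delta-1}.$$

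A weak limit of $W_A^n+\beta_R$ in $H^1_{loc}$ is an $A$-flow satisfying (4.1). For $\delta<1/2$, this implies the growth condition in (2.2).

The difference of two solutions has $\mathcal D(R)=O(1/R)$, so it vanishes by Proposition 7. Finally, (4.1) and (T2) bound $V_{A'}$ in $H^1$ on the cells near its interface. Proposition 9 with $R\to\infty$ gives (4.2). ∎

By uniqueness, $V_{A+m}=V_A(\cdot-m)$ for $m\in\mathbb Z^d$.

### 4.2 The effect of one obstacle and the boundary layer tail

In this subsection $n$ is *totally irrational*, meaning that $k\cdot n\ne0$ for all $k\in\mathbb Z^d\setminus\{0\}$. No constant will depend on $n$. The change caused by adding one obstacle is

$$Z=V_{\{k\cdot n\le0\}}-V_{\{k\cdot n<0\}}.$$

For half-lattices $A\subset A'$ with normal $n$, we have

$$V_{A'}-V_A=\sum_{m\in A'\setminus A}Z(\cdot-m).\tag{4.3}$$

To see this, order the finitely many points of $(A'\setminus A)\cap B_r$ by their value of $m\cdot n$. Pass from $A$ to $A'$ through the half-lattices just below and just above each of these points. The step across $m$ contributes $Z(\cdot-m)$. The other steps add disjoint sets of points outside $B_r$. By (4.2) and (T2), their total contribution tends to zero in $H^1_{loc}$ as $r\to\infty$.

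Choose $e\in\{\pm e^1,\dots,\pm e^d\}$ with $e\cdot n\ge d^{-1/2}$, and put

$$\tau_A(m)=1_A(m)-1_A(m+e).$$

For a half-lattice, $V_A(\cdot+e)=V_{A-e}$. Thus (4.3) gives

$$V_A(y)-V_A(y+e)=\sum_m\tau_A(m)Z(y-m).\tag{4.4}$$

Sums of this form are Riemann sums. Let $A$ be any set with $A(n,s-1)\subset A\subset A(n,s+1)$. Then $\tau_A$ is supported in $\{|m\cdot n-s|\le2\}$, and its sum on each lattice line parallel to $e$ is $1$. The unit square tubes around these lines divide the plane $\Pi=\{x\cdot n=s\}$ into tiles of area $1/(e\cdot n)$. The mean value theorem therefore gives

$$\Big|\sum_m\tau_A(m)f(m)-(e\cdot n)\int_\Pi f\,dS\Big|\le C\int_\Pi\ \sup_{|h|\le C,\ |h\cdot n|\le2}|\nabla f(x+h)|\,dS(x).\tag{4.5}$$

**Proposition 11.** *The field $Z$ has integral zero on every plane $\{y\cdot n=t\}$ with $t\ge d$, and*

$$|\nabla^iZ(y)|\le C(y\cdot n)^{-i}|y|^{\delta-d},\qquad y\cdot n\ge2d,\quad i=0,1,2.\tag{4.6}$$

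*There is a vector $\mathbf c(n)$, bounded uniformly in $n$ and independent of $s$, such that (2.3) holds and $\mathbf c(n)\cdot n=n\cdot Kn$.*

**Proof of Proposition 11.** Write $y=(y',t)$, where $t=y\cdot n$ and $y'\perp n$. By (4.2), (T2) and interior estimates,

$$|\nabla Z(y)|\le C|y|^{\delta-d}\quad(t\ge d),\qquad|Z(y',d)|\le C\langle y'\rangle^{\delta-d}.\tag{4.7}$$

Thus $Z$ is a bounded Stokes solution in $\{t>d\}$. Such a solution is determined by its boundary values, by the boundary gradient estimate and scaling. It is therefore given by the Poisson formula [10]:

$$Z(y',d+t)=\int\mathcal K(y'-x',t)Z(x',d)\,dx',\qquad\mathcal K(y)=c_d\frac{t\,y\otimes y}{|y|^{d+2}},\qquad\int\mathcal K(y',t)\,dy'=I.$$

In particular, $\bar Z=\int Z(y',t)\,dy'$ does not depend on $t\ge d$.

Apply (4.5) and (4.7) to the right hand side of (4.4). As $y\cdot n\to\infty$, it tends to $(e\cdot n)\bar Z$. The left hand side tends to zero by (4.1). Hence $\bar Z=0$.

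We may now replace the kernel in the Poisson formula by $\mathcal K(y'-x',t)-\mathcal K(y',t)$. Let $r=|(y',t)|\ge1$. On $\{|x'|\le r/2\}$ the new kernel is at most $C|x'|r^{-d}$, so this region contributes at most $Cr^{\delta-d}$. The complement contributes at most

$$Cr^{\delta-d}\|\mathcal K(\cdot,t)\|_{L^1}+Cr^{1-d}r^{\delta-1}\le Cr^{\delta-d}.$$

So $|Z|\le C|y|^{\delta-d}$ for $y\cdot n\ge d$, and interior estimates give (4.6).

Apply (4.5) to (4.4) again, this time with (4.6) and $\bar Z=0$. We obtain

$$|V_A(y)-V_A(y+e)|\le C(y\cdot n-s)^{\delta-2},\qquad y\cdot n-s\ge t_0.$$

Hence $V_A(y+je)$ converges as $j\to\infty$, at the rate (2.3). The limit does not depend on $y$, because $\nabla V_A\to0$. It does not depend on $s$, by (4.3) and (4.6). It is bounded because $V_A$ is bounded at height $t_0$.

Finally, $\beta=V_A-W^n_A$ is solenoidal and $[\beta]_k$ is bounded. By (4.1) and (T2), $[\beta]_k\to0$ as $k\cdot n\to-\infty$. Thus $\beta(R\,\cdot)\to(\mathbf c(n)-Kn)1_{\{y\cdot n>0\}}$ in $L^1_{loc}$ as $R\to\infty$. The limit is solenoidal, so $(\mathbf c(n)-Kn)\cdot n=0$. ∎

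## 5 Averaging along a curved interface and proof of Theorem 1

Throughout this section, $R$ is a sufficiently large power of two, $\sigma=1/(20R)$, $B=B_{20R}(y_0)$, and $n$ is totally irrational. We are given $\phi\in C^2(B)$ with

$$\phi(y_0)=0,\qquad|\nabla\phi|=1,\qquad|\nabla\phi-n|\le\sigma,\qquad|\nabla^2\phi|\le\sigma.\tag{5.1}$$

Put $s_0=y_0\cdot n$. Let $A$ coincide with $\{\phi<0\}\cap\mathbb Z^d$ in $B$ and with $A(n,s_0)$ outside $B$. Then $A(n,s_0-1)\subset A\subset A(n,s_0+1)$.

### 5.1 Approximation by half-lattices

Define

$$D_r=\{m\in\mathbb Z^d:|m|\le r,\ |m\cdot n|\le\sigma r\}.$$

Its cardinality $|D_r|$ is at least one, and

$$|D_{r'}|\le(5r'/r)^d|D_r|,\qquad r'\ge r>0.\tag{5.2}$$

Indeed, the convex body defining $D_{r'}$ is covered by at most $(5r'/r)^d$ translates of the body defining $D_{r/2}$. Two lattice points in one translate differ by an element of $D_r$.

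Let $N_m$ be the number of lattice points $k$ such that $k,k+m\in B$ and $1_A(k)\ne1_A(k+m)$. Below, sums over $r$ run over $1,2,4,\dots,R$. We put

$$\mathcal N=R^{2-d}\sum_r\frac1{r|D_r|}\sum_{m\in D_{6r}}N_m.$$

**Proposition 12.** *If every line meets $\{\phi<0\}\cap B$ in at most $N$ intervals, then $\mathcal N\le CN\log R$. For any $\phi$ satisfying (5.1), the mean of $\mathcal N$ over all translations of the lattice, with $\phi$ and $B$ fixed, is at most $C\log R$.*

**Proof of Proposition 12.** Let $0\ne m\in D_{6r}$. A point $k$ counted by $N_m$ satisfies $|\phi(k)|\le12\sigma r$. The mean of $N_m$ over translations is therefore at most the volume of this layer, which is at most $CrR^{d-2}$.

Under the hypothesis on lines, each orbit $k+\mathbb Zm$ contains at most $2N$ counted points. If $k$ is counted, the points $k+jm$ with $0\le j\le R/r$ lie in $\{|y-y_0|\le26R,\ |y\cdot n-s_0|\le3\}$. This slab contains at most $CR^{d-1}$ lattice points. Hence at most $CrR^{d-2}$ orbits are involved, and $N_m\le CNrR^{d-2}$.

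Both assertions now follow from (5.2). ∎

Let $X$ be the set of lattice points $l\in B_{2R}(y_0)$ with $|\phi(l)|\le t_0+d$.

**Proposition 13.** *There are levels $s_l$, $l\in X$, with $|s_l-s_0|\le1/4$, such that the numbers*

$$E_l=\sum_{k\in A\triangle A(n,s_l),\ |k-l|\le R}\langle k-l\rangle^{-d}$$

*satisfy $\sum_{l\in X}E_l\le C\mathcal NR^{d-2}\log R$.*

**Proof of Proposition 13.** Set

$$\omega_r(l)=\frac1{|D_r|}\sum_{m\in D_{6r}}\ \sum_{|k-l|\le4r}|1_A(k+m)-1_A(k)|,\qquad\mathcal E(l)=\sum_rr^{-d}\omega_r(l).$$

A ball of radius $4r$ contains at most $Cr^{d-1}$ points of $X$. Hence $\sum_{l\in X}\mathcal E(l)\le C\mathcal NR^{d-2}$. By dyadic summation, it suffices to choose $s_l$ so that, for $r=1,2,4,\dots,R$,

$$q_r:=\#\{k\in A\triangle A(n,s_l):|k-l|\le r\}\le Cr^d\mathcal E(l).\tag{5.3}$$

*Step 1: good scales.* Fix $l$, and call $r$ good if $\omega_r(l)\le10^{-d}|D_r|/3$. Let $r$ be good and $|k-l|\le r$. Suppose that $k+D_{3r}$ has $a$ points in $A$ and $a'$ points outside $A$. Counting pairs gives $2aa'\le|D_r|\omega_r(l)$. Since $\max(a,a')\ge|D_r|/2$, we obtain, using (5.2),

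$$\min(a,a')\le\omega_r(l)\le|D_{r/2}|/3.$$

Let $\mu_r(k)\in\{0,1\}$ be the majority value of $1_A$ on $k+D_{3r}$. It is then the strict majority value on every subset with at least $|D_{r/2}|$ points. This has three consequences, whenever the values involved are defined:

- $\mu_r(k)$ is the strict majority value on $k+D_r$;
- $\mu_r(k)=\mu_{r/2}(k)$;
- $\mu_r(k)=\mu_r(k')$ if $k'-k\in D_{2r}$.

*Step 2: choice of the level.* Put $s^*=l\cdot n-\phi(l)$, so that

$$|\phi(y)-(y\cdot n-s^*)|\le\sigma|y-l|\quad\text{in }B.\tag{5.4}$$

If the scale $1$ is not good, set $\lambda=1/2$ and $s_l=s^*$. Otherwise let $\lambda\le R$ be the largest scale such that $1,2,\dots,\lambda$ are all good.

In the second case, $\mu_\lambda(k)$ is a nonincreasing function of $k\cdot n$ on $\{|k-l|\le\lambda\}$. Indeed, take two points of this ball with $m=k'-k$ and $m\cdot n\ge0$. If $m\in D_{2\lambda}$, their values agree. Otherwise $m\cdot n>2\sigma\lambda\ge\sigma|m|$, so $\phi$ increases in the direction $m$. Then $1_A(k'+h)\le1_A(k+h)$ for all $h\in D_\lambda$, and $\mu_\lambda(k')\le\mu_\lambda(k)$.

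By (5.4), $\mu_\lambda(k)=1$ if $k\cdot n<s^*-3\sigma\lambda$, and $\mu_\lambda(k)=0$ if $k\cdot n\ge s^*+3\sigma\lambda$. We can therefore choose $s_l$ such that $|s_l-s^*|\le3\sigma\lambda$ and $\mu_\lambda=1_{A(n,s_l)}$ on the ball. In both cases $|s_l-s_0|\le5\sigma R=1/4$.

*Step 3: counting the exceptions.* Let $r\le\lambda$. A point counted by $q_r$ has $1_A(k)\ne\mu_r(k)$. So $1_A(k)$ differs from at least half of the values on $k+D_r$. Thus $q_r\le2\omega_r(l)$.

Let $r>\lambda$. By (5.4), the points counted by $q_r$ satisfy $|k\cdot n-s^*|\le3\sigma r$. Their differences therefore lie in $D_{6r}$. Since $2\lambda$ is not good, (5.2) gives

$$q_r\le|D_{6r}|\le C(r/\lambda)^d|D_{2\lambda}|\le C(r/\lambda)^d\omega_{2\lambda}(l).$$

This proves (5.3). ∎

### 5.2 The mean velocity above the interface

**Proposition 14.** *Let $v$ be an $A$-flow in $B_{10R}(y_0)$. Suppose that, for some $\alpha\in\mathbb R$ with $|\alpha|\le M$,*

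$$[\nabla(v-\alpha W_A^n)]_k\le M\langle\phi(k)\rangle^{\delta-1}\tag{5.5}$$

*on the cells of that ball. Let $\psi$ be a Lipschitz function on $S=\{\phi=t_0\}$, supported in $B_R(y_0)$, with $|\psi|+R|\nabla\psi|\le1$. Then*

$$\Big|\int_S\psi\,(v-\alpha\mathbf c(n))\,dS\Big|\le CM(1+\mathcal N)R^{d-2+2\delta}.$$

**Proof of Proposition 14.** We may take $M=1$. Define

$$\Xi(y)=\sum_{j=0}^{R-1}Z(y+je),\qquad\mathcal L_A(y)=\sum_m\tau_A(m)\,\Xi(y-m).$$

For $y\cdot n\ge2d$ we have $|y+je|\ge c|y|$. By Proposition 11, $\Xi$ has integral zero on each plane $\{y\cdot n=t\}$ with $t\ge2d$. The same holds for $\nabla\Xi$, and

$$|\nabla\Xi(y)|+|\nabla^2\Xi(y)|\le C|y|^{\delta-d}\log R.\tag{5.6}$$

Our choice of $t_0$ ensures that $\Xi$ is evaluated only in this region.

*Step 1: reduction to $\mathcal L_A$.* Let $y\in S\cap B_R(y_0)$ lie in the cell $l+\bar Y$. Then $l\in X$. Put $A_l=A(n,s_l)$.

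Apply Proposition 9 to $v$ and $\alpha V_{A_l}$ in cubes of size $cR$, contained in $B_R(l)$ and centered within a bounded distance of $l$. By (4.1) and (5.5), the first term in that proposition is at most $CR^{2\delta-1}$. Both fields vanish on a common obstacle near $l$. Hence (T2) and interior estimates give

$$|v(y)-\alpha V_{A_l}(y)|\le CR^{2\delta-1}+CR^\delta E_l.$$

Next, summing (4.4) gives $V_{A_l}(y)-V_{A_l}(y+Re)=\mathcal L_{A_l}(y)$. By (2.3),

$$|V_{A_l}(y)-\mathbf c(n)-\mathcal L_{A_l}(y)|\le CR^{\delta-1}.$$

Finally, summation by parts gives

$$\mathcal L_{A_l}(y)-\mathcal L_A(y)=\sum_m(1_{A_l}-1_A)(m)\big(\Xi(y-m)-\Xi(y-m+e)\big).$$

The set $A_l\triangle A$ lies in a slab of width two. By (5.6), this sum is at most $CR^\delta(E_l+R^{-1})\log R$.

We add these three estimates, integrate over $S\cap B_R(y_0)$, and use Proposition 13. It remains to prove

$$\Big|\int_S\psi\,\mathcal L_A\,dS\Big|\le CR^{d-2+\delta}\log R.\tag{5.7}$$

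*Step 2: proof of (5.7).* Use tangential and normal coordinates centered at $y_0$. Over $\{|y'|\le2R\}$, the surface $S$ is a graph $t=\gamma(y')$ with $|\gamma-t_0|\le1$ and $|\nabla\gamma|+|\nabla^2\gamma|\le C/R$. The integral in (5.7) equals $\sum_m\tau_A(m)J(m)$, where

$$J(x',t)=\int\tilde\psi(y')\,\Xi(y'-x',\gamma(y')-t)\,dy',\qquad|t|\le2.$$

Here $\tilde\psi=\psi\sqrt{1+|\nabla\gamma|^2}$ is supported in $\{|y'|\le R\}$ and satisfies $|\tilde\psi|+R|\nabla\tilde\psi|\le C$. By Fubini's theorem, $\int J(x',0)\,dx'=0$.

Let $|x'|\le2R$. From the integral for $-\nabla J$ we subtract

$$\tilde\psi(x')\int_{\mathbb R^{d-1}}\nabla\Xi(y'-x',\gamma(x')-t)\,dy'=0.$$

By (5.6),

$$|\nabla J(x',t)|\le C\log R\int\min\Big(1,\frac{|y'-x'|}R\Big)\langle y'-x'\rangle^{\delta-d}\,dy'\le CR^{\delta-1}\log R.$$

For $|x'|>2R$, (5.6) gives directly $|\nabla J|\le CR^{d-1}|x'|^{\delta-d}\log R$. Inserting these two bounds in (4.5) proves (5.7). ∎

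### 5.3 Proof of Theorem 1

Existence and uniqueness are contained in Proposition 10. For totally irrational normals, Proposition 11 gives the other assertions except the Hölder estimate.

Let $n\ne n'$ be totally irrational and close to each other. Let $R$ be the largest power of two with $|n-n'|\le1/(20R)$. Take $\phi(y)=y\cdot n'$, $y_0=0$, $v=V^{n',0}$ and $\alpha=1$. By (4.1), Proposition 14 applies with either $n$ or $n'$ as the reference normal. Use the same $\psi\ge0$ in both cases, with $\int_S\psi\ge cR^{d-1}$. With Proposition 12, we obtain

$$|\mathbf c(n)-\mathbf c(n')|\le CR^{2\delta-1}\log R.$$

Since $\delta$ is arbitrary and $\mathbf c$ is bounded, $\mathbf c$ extends to the whole sphere and satisfies (2.4).

Now let $n$ be any other unit vector. Take totally irrational $n_i\to n$, and put $s_i=s-|n_i-n|^{1/2}$. On each bounded set, $A(n_i,s_i)=A(n,s)$ for large $i$. By (4.1) and uniqueness, $V^{n_i,s_i}\rightharpoonup V^{n,s}$ in $H^1_{loc}$. Estimate (2.3) passes to the limit. ∎

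## 6 Proof of Theorem 2

### 6.1 A solenoidal approximation and the energy estimate

Let $G$ be a smooth extension of $-\nabla P^D$ to $\bar\Omega$. Let $U=u^D$ in $\Omega_2$. In $\Omega_1$, let $U$ be the Stokes velocity with data $u^D$ on $\Sigma$ and $g$ on $\Gamma_1$. Then $U$ is Lipschitz and solenoidal in $\Omega$, and $U=KG$ in $\Omega_2$.

In this subsection we use the variable $y=x/\varepsilon$ and put $v(y)=v^\varepsilon(\varepsilon y)$. In this variable, $\nabla U$ and $\nabla G$ are $O(\varepsilon)$. We write $\Lambda$ for a layer of fixed, sufficiently large width around $\partial\Omega_2/\varepsilon$. Its volume is $O(\varepsilon^{1-d})$.

The field $g-u^D$ is tangential on $\Gamma_2$. Let $h$ be a smooth extension of it, evaluated at $\varepsilon y$, and let $\ell(y)=\operatorname{dist}(y,\Gamma_2/\varepsilon)$. Choose $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta(0)=0$ and $\vartheta'(0)=1$. Then

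$$q=\operatorname{div}\big(\vartheta(\ell)(h\otimes\nabla\ell-\nabla\ell\otimes h)\big)$$

is solenoidal, bounded in $W^{1,\infty}$, supported in $\{\ell<1\}$, and equal to $g-u^D$ on $\Gamma_2/\varepsilon$.

Let $A'=\{k\in A_\varepsilon:\ell(k)>3d\}$, and set

$$a_0=U+\operatorname{div}(\chi_{A'}\Phi^jG_j)+q=G_jW^j_{A'}+\big(U-KG+\chi_{A'}\Phi^j\nabla G_j\big)+q.$$

This field is solenoidal and equals $g$ on $\partial\Omega/\varepsilon$. The term in parentheses has gradient $O(\varepsilon)$, and it is itself $O(\varepsilon)$ on the cells of $A_\varepsilon$. Apply (T1) to $a_0$ in all these cells and call the result $a$. The correction has $H^1$ norm $O(\varepsilon)$ per cell, except near $\Gamma_2/\varepsilon$, where it is $O(1)$.

Choose a cutoff $\zeta$ with bounded gradient, equal to $1$ in $(\Omega_2/\varepsilon)\setminus\Lambda$, and supported in the fully perforated part of $\Omega_2/\varepsilon$ where $\chi_{A'}=1$. Then

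$$\nabla a=\zeta G_j\nabla w^j+E,\qquad[E]_k\le C(\varepsilon+1_\Lambda(k)).$$

Let $\varphi$ be a solenoidal test field for the rescaled problem (2.1). We have $\int_{\Omega_2/\varepsilon}G\cdot\varphi=0$, because $P^D=0$ on $\Sigma$ and $\varphi\cdot\nu=0$ on $\Gamma_2/\varepsilon$. By (3.1), the error $z=v-a$ satisfies

$$\int\nabla z:\nabla\varphi=-\int E:\nabla\varphi+\int_{\Omega_2/\varepsilon}(1-\zeta)G\cdot\varphi+\int(\nabla w^j-\pi^jI):\big(\varphi\otimes\nabla(\zeta G_j)\big).\tag{6.1}$$

Take $\varphi=z$ and use Poincaré's inequality in the perforated part. This gives

$$\|\nabla z\|^2_{L^2(\Omega/\varepsilon)}+\|z\|^2_{L^2(\Omega_2/\varepsilon)}\le C\varepsilon^{1-d}.\tag{6.2}$$

By construction, $\|a-G_jw^j\|^2_{L^2(\Omega_2/\varepsilon)}\le C\varepsilon^{1-d}$. Rescaling proves (2.8).

Put $\phi(y)=\rho(\varepsilon y)/\varepsilon$. The set $A_\varepsilon$ is regular in cubes of size $c/\varepsilon$ near $\Sigma/\varepsilon$. By (6.1) and (T2), $z$ is an $A_\varepsilon$-flow in these cubes, with a load satisfying $[F]_k\le C(\varepsilon+1_{\{|\phi(k)|\le C\}})$. Proposition 8 and (6.2) give

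$$[\nabla(v-G_jW^j_{A_\varepsilon})]_l\le[\nabla z]_l+C\varepsilon\le C\varepsilon^{1/2-\delta}+C\langle\phi(l)\rangle^{\delta-1},\qquad|\phi(l)|\le c/\varepsilon.\tag{6.3}$$

In particular, by (T2) and local regularity up to the obstacles,

$$|v^\varepsilon|+\varepsilon|\nabla v^\varepsilon|\le C_b\quad\text{on }\{|\rho|\le b\varepsilon\},\ \text{for each fixed }b.\tag{6.4}$$

### 6.2 Pressure estimates

We use the Aubin–Nitsche duality argument. Form $\tilde p$ as in (T3) from $p(y)=\varepsilon p^\varepsilon(\varepsilon y)$. For a cell not contained in $\Omega/\varepsilon$, use the mean over a nearest cell that is contained in it. The fluid domain is uniformly Lipschitz at unit scale, so (T3) remains valid with a larger neighborhood.

Return to the variable $x$. Put $P_\varepsilon=\varepsilon\tilde p(\cdot/\varepsilon)$ and $\mathcal M_\varepsilon=\mathcal M(\cdot/\varepsilon)$, with $\mathcal M$ as in Proposition 6. From (6.2), the bounds on $a$, (T2) and (T3),

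$$\|P_\varepsilon-\varepsilon^2p^\varepsilon\|_{L^2(\Omega^\varepsilon)}\le C\varepsilon,\qquad\|\mathcal M_\varepsilon\|_{L^2(\Omega_2)}\le C,\qquad\|\mathcal M_\varepsilon\|_{L^2(\Omega\cap\varepsilon\Lambda)}\le C\sqrt\varepsilon.\tag{6.5}$$

We also have $\|\nabla v^\varepsilon\|_{L^2(\Omega_1)}\le C\varepsilon^{-1/2}$. Nečas' inequality in $\Omega_1^\varepsilon$ and (T3) then give $\|P_\varepsilon\|_{L^2(\Omega_1^\varepsilon)}\le C\varepsilon^{3/2}$. Since $|\nabla P_\varepsilon|\le\mathcal M_\varepsilon$, integration across the layer gives

$$\|P_\varepsilon\|_{L^2(\Sigma)}+\|P_\varepsilon\|_{L^2(\Omega_1)}\le C\varepsilon.\tag{6.6}$$

Let $f=P_\varepsilon-P^D$ in $\Omega_2$, and write $\|f\|$ for its $L^2$ norm. Solve $-\operatorname{div}K\nabla\Theta=f$ with $\Theta=0$ on $\Sigma$ and $K\nabla\Theta\cdot\nu=0$ on $\Gamma_2$. Then

$$\|\Theta\|_{H^2(\Omega_2)}+\varepsilon^{-1/2}\|\nabla\Theta\|_{L^2(\Omega_2\cap\varepsilon\Lambda)}\le C\|f\|.$$

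Since $\int_{\Omega_2}(v^\varepsilon-u^D)\cdot\nabla\Theta=0$, we have

$$\|f\|^2=\int_{\Omega_2}(v^\varepsilon+K\nabla P_\varepsilon)\cdot\nabla\Theta-\int_\Sigma P_\varepsilon K\nabla\Theta\cdot n.$$

Apply Proposition 6, rescaled, to $\psi=\zeta(\cdot/\varepsilon)\nabla\Theta$. The first integral is at most

$$C\varepsilon\int_{\Omega_2}\mathcal M_\varepsilon|\nabla^2\Theta|+C\int_{\Omega_2\cap\varepsilon\Lambda}\mathcal M_\varepsilon|\nabla\Theta|\le C\varepsilon\|f\|.$$

The second satisfies the same bound, by (6.6). Thus $\|f\|\le C\varepsilon$. With (6.5) and (6.6), this proves (2.9).

### 6.3 The estimate in the free fluid

We use the classical Poisson kernel bounds for the Stokes system, which follow from the Green matrix estimates in [25]; see also [10]. In a smooth bounded domain $D$, the solution with continuous boundary data $f$ of zero total flux is $\int_{\partial D}\mathcal K_D(x,y)f(y)\,dS(y)$, where

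$$|\mathcal K_D(x,y)|+|x-y|\,|\nabla_y\mathcal K_D(x,y)|\le C\frac{\operatorname{dist}(x,\partial D)}{|x-y|^d}.\tag{6.7}$$

These bounds rest on the energy estimate and local boundary regularity. They hold in the periodic layer as well, and uniformly for the domains $\Omega_1^\varepsilon$, which converge smoothly to $\Omega_1$.

The kernel reproduces constants. Hence (2.4) and (6.7) imply

$$|u^{eff}(x)-u^{eff}(x_0)|\le C|x-x_0|^{1-\delta},\qquad x\in\bar\Omega_1,\ x_0\in\Sigma.\tag{6.8}$$

Let $x_0\in\Sigma$, and let $R\le c\,\varepsilon^{-1/2}$ be a large power of two. Choose a totally irrational reference normal $n$ within $1/(40R)$ of $n(x_0)$. Since $|\nabla^2\phi|\le C\varepsilon$, conditions (5.1) hold at $y_0=x_0/\varepsilon$ if $c$ is small.

Put $\alpha=-\partial_nP^D(x_0)$, the derivative along $n(x_0)$. As $P^D=0$ on $\Sigma$, we have $G(x_0)=\alpha n(x_0)$, and so $|G-\alpha n|\le C/R$ on the patch. Estimate (6.3) therefore implies (5.5), with $2\delta$ in place of $\delta$. By (2.4) and (6.8), also $|u^{eff}-\alpha\mathbf c(n)|\le CR^{\delta-1}$ on the patch.

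Let $\Sigma^\varepsilon=\{\rho=t_0\varepsilon\}$. After renaming $\delta$, Proposition 14 gives

$$\Big|\int_{\Sigma^\varepsilon}\psi\,(v^\varepsilon-u^{eff})\,dS\Big|\le C(1+\mathcal N)(\varepsilon R)^{d-1}R^{\delta-1}\tag{6.9}$$

whenever $\psi$ is supported in $B_{\varepsilon R}(x_0)$ and $|\psi|+\varepsilon R|\nabla\psi|\le1$.

Now fix $x\in\Omega_1$. If $\rho(x)\le b\varepsilon$, with $b$ large and fixed, then (2.6) follows from (6.4). Otherwise let $R$ be the largest power of two not exceeding $c\min(\rho(x)/\varepsilon,\varepsilon^{-1/2})$.

The difference $v^\varepsilon-u^{eff}$ solves the Stokes system in $\Omega_1^\varepsilon$ and vanishes on $\Gamma_1$. Represent it by its Poisson integral over $\Sigma^\varepsilon$. Split this integral by a partition of unity subordinate to balls $B_{\varepsilon R}(x_i)$, $x_i\in\Sigma$, of bounded overlap. By (6.7), each piece of the kernel is at most $C\rho(x)|x-x_i|^{-d}$ times a function admissible in (6.9). Writing $\mathcal N_i$ for the value of $\mathcal N$ on the $i$-th patch, we obtain

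$$|v^\varepsilon(x)-u^{eff}(x)|\le CR^{\delta-1}\sum_i\theta_i(1+\mathcal N_i),\qquad\theta_i=\frac{\rho(x)(\varepsilon R)^{d-1}}{|x-x_i|^d},\qquad\sum_i\theta_i\le C.\tag{6.10}$$

Hypothesis (H) has not been used so far. Under (H), Proposition 12 gives $\mathcal N_i\le C\log R$. Since $\delta$ is arbitrary, (2.6) follows. Squaring and integrating it gives (2.7). ∎

## 7 Proof of Theorem 3

(i) All constants in Section 6 are unchanged by a translation of the lattice. The patches, reference normals and weights in (6.10) can be chosen independently of $\xi$. By Proposition 12, $\int_Y\mathcal N_i\,d\xi\le C\log R$. Integrating (6.10) over $\xi$, and using (6.4) near $\Sigma$, proves the assertion.

(ii) There is an open piece $\Sigma_0\subset\Sigma$ on which $|u^{eff}|\ge c>0$. We claim that

$$\int_{B_\varepsilon(x+t_0\varepsilon n(x))}|v^\varepsilon-u^{eff}|^2\ge c\,\varepsilon^d\tag{7.1}$$

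for all $x\in\Sigma_0$ and all small $\varepsilon$, possibly with a smaller $c$.

Suppose not. Take a sequence along which the integral is $o(\varepsilon^d)$, rescale, and translate by lattice vectors. We obtain flows in one fixed lattice cube that contains the rescaled balls and at least one obstacle. Along a subsequence, the set of obstacles in the cube is constant, the balls converge, and by (6.4) the flows converge uniformly.

By (6.8), the limit flow equals a nonzero constant on a ball. It is real analytic in the connected fluid part of the cube, so it equals this constant throughout that part. This contradicts the no-slip condition and proves (7.1).

There are at least $c\,\varepsilon^{1-d}$ disjoint balls of this form in $\Omega_1$. Summing (7.1) over them gives $\|v^\varepsilon-u^{eff}\|^2_{L^2(\Omega_1)}\ge c\,\varepsilon$. ∎
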